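# Sharp global well-posedness for the Zakharov–Kuznetsov equation in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Zakharov–Kuznetsov equation is globally well-posed in $H^s(\mathbb R^2)$ for every $s\ge-\frac14$, with an analytic flow map. This range is optimal, since the flow map is known not to be $C^2$ for $s<-\frac14$. Previously, local well-posedness was known for $s>-\frac14$ and global well-posedness for $s>-\frac1{13}$. We also prove global well-posedness in $H^s(\mathbb R^3)$ for $s>-\frac1{14}$.

## 1. Results

We consider real-valued solutions of
$$\partial_tu+\partial_x\Delta u+u\partial_xu=0,\qquad u(0)=u_0.\tag{1.1}$$
Molinet and Pilod [MP] proved local well-posedness in $H^s(\mathbb R^2)$ for $s>\frac12$, as did Grünrock and Herr [GH]. The paper [MP] also gives global well-posedness in $H^s(\mathbb R^3)$ for $s>1$. The table lists the best subsequent results known to us.

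| Problem | Best previous result | This paper |
|---|---|---|
| $\mathbb R^2$, local | $s>-\frac14$, Kinoshita [K] | $s\ge-\frac14$ |
| $\mathbb R^2$, global | $s>-\frac1{13}$, Shan–Wang–Zhang [SWZ] | $s\ge-\frac14$ |
| $\mathbb R^3$, global | $s\ge0$, Herr–Kinoshita [HK] | $s>-\frac1{14}$ |

Kinoshita also proved that the flow map is not $C^2$ on $H^s(\mathbb R^2)$ for $s<-\frac14$. Herr and Kinoshita proved local well-posedness in $H^s(\mathbb R^3)$ for $s>-\frac12$. We do not treat the cylinder $\mathbb R\times\mathbb T$, for which see [CL, NK].

Let $X^{s,b}_T$ be the Bourgain space restricted to $[-T,T]$. For $P\ge1$ put
$$\mathcal N_P(f)=\int_{\mathbb R^2}(P+|\zeta|)^{-1/2}|\hat f(\zeta)|^2\,d\zeta .$$

**Theorem 1.** *Let $s\ge-\frac14$ and $T>0$. For every real $u_0\in H^s(\mathbb R^2)$, problem (1.1) has a unique solution $u\in X_T^{s,3/5}\subset C([-T,T];H^s)$. The map $u_0\mapsto u$ is real analytic. There are absolute constants $\varepsilon_0,C>0$ such that, for $P,T\ge1$,*
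$$T^{1/2}\mathcal N_P(u_0)\le\varepsilon_0\quad\Longrightarrow\quad\sup_{|t|\le T}\mathcal N_P(u(t))\le C\,\mathcal N_P(u_0).\tag{1.2}$$
*If $-\frac14<s<0$, then*
$$\|u(t)\|_{H^s}\le C(s,\|u_0\|_{H^s})\,(1+|t|)^{|s|/(1-4|s|)}.\tag{1.3}$$

**Theorem 2.** *Problem (1.1) is globally well-posed for real data in $H^s(\mathbb R^3)$ for every $s>-\frac1{14}$.*

We do not claim that Theorem 2 is optimal.

**Method.** We use the $I$-method [CKSTT] with frequency cutoff $M$. In the plane, the worst interactions lie on a cone $\Sigma$ of resonant, non-transversal frequency triples, identified in [K]. With a radial multiplier, one bounds the increment of the modified mass by $M^{-1/4}$ per unit time. This leads to the exponent $-\frac1{13}$.

Our main new ingredient is a non-radial modified mass whose time derivative has a symbol vanishing identically on $\Sigma$. Its increment is $O(M^{-1})$ with no logarithmic loss, which is exactly the rate needed at $s=-\frac14$.

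Nonlinear Loomis–Whitney inequalities were used for dispersive equations in [BHHT, K, HK]. We use a global weighted version, which also gives a short proof of the endpoint bilinear estimate.

## 2. Frequency geometry

Until Section 7 we work in the plane. As in [GH], we pass to the variables $4^{-1/3}(x\pm\sqrt3y)$ and multiply $u$ by a constant. The equation becomes
$$\partial_tu+(\partial_x^3+\partial_y^3)u+\mathcal D(u^2)=0,\qquad\mathcal D=\partial_x+\partial_y.\tag{2.1}$$
This changes $\mathcal N_P$ only by absolute factors.

For $\zeta=(\xi,\eta)$ write
$$\omega=\xi^3+\eta^3,\qquad\ell=\xi+\eta,\qquad\langle\zeta\rangle=\max(1,|\zeta|).$$
The modulation is $\sigma=\tau-\omega(\zeta)$, and $\|u\|_{X^{s,b}}=\|\langle\zeta\rangle^s\langle\sigma\rangle^b\hat u\|_{L^2}$.

Let $\Gamma$ be the set of triples $\boldsymbol\zeta=(\zeta_1,\zeta_2,\zeta_3)$ with sum zero. We identify it with $\mathbb R^4$ through $(\zeta_1,\zeta_2)$ and write $\ell_j=\ell(\zeta_j)$. On $\Gamma$ define
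$$\Phi=\sum_j\omega(\zeta_j),\qquad F=\sum_j\xi_j\eta_j,\qquad A=\xi_1\eta_2-\xi_2\eta_1,\qquad\Sigma=\{\Phi=F=0\}.$$
For a cyclic permutation $(i,j,k)$ of $(1,2,3)$, put $(p_i,q_i)=\zeta_j-\zeta_k$. Direct expansion gives
$$\tfrac43\Phi=\omega(\zeta_i)-\xi_ip_i^2-\eta_iq_i^2,\qquad2F=p_iq_i+3\xi_i\eta_i,\qquad2A=\xi_iq_i-\eta_ip_i.\tag{2.2}$$
With $\zeta_i$ fixed, $\Phi$ and $F$ are polynomials of degree at most two in $\zeta_j$, and
$$\nabla_{\zeta_j}\Phi=\nabla\omega(\zeta_j)-\nabla\omega(\zeta_k)=-3(\xi_ip_i,\eta_iq_i),\qquad J_i:=\det\frac{\partial(\Phi,F)}{\partial\zeta_j}=-3(\xi_ip_i^2-\eta_iq_i^2).\tag{2.3}$$
We also use the factorization from [K], again checked by expansion:
$$D:=\det\big(\nabla\omega(\zeta_1)-\nabla\omega(\zeta_3),\,\nabla\omega(\zeta_2)-\nabla\omega(\zeta_3)\big)=-9AF.\tag{2.4}$$

**Lemma 3.**

(a) *Suppose $0<|\zeta_1|\le|\zeta_2|\le|\zeta_3|$, with $|\zeta_1|\sim K$ and $|\zeta_2|\sim N$. Put*
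$$\theta=\frac{|A|}{KN}+\frac{|\Phi|}{KN^2}.$$
*Then $\theta\lesssim1$, $|\ell_1|\lesssim K\theta$ and $|\ell_2|+|\ell_3|\lesssim N\theta$.*

(b) *At a point of $\Sigma$ with all $\zeta_j\ne0$, there is an index $k$ with $\xi_k\eta_k<0$ and $J_k\ne0$. Moreover, the three vectors $\nabla\omega(\zeta_j)$ are distinct.*

*Proof.* (a) By (2.2), $\theta\lesssim1$. For the other bounds we may assume that $\theta$ is small. Write $\zeta_1=\alpha\zeta_2+v$ with $v\perp\zeta_2$. Then $|v|=|A|/|\zeta_2|\lesssim K\theta$, so $|\alpha|\sim K/N$ and $|1+\alpha|\sim1$. We have
$$\Phi=-3\alpha(1+\alpha)\omega(\zeta_2)+O(N^2|v|),\qquad|\omega(\zeta_2)|\sim N^2|\ell_2|.$$
Hence $|\ell_2|\lesssim N\theta$, and $|\ell_1|\lesssim|\alpha\ell_2|+|v|\lesssim K\theta$. Finally, $\ell_3=-\ell_1-\ell_2$.

(b) If no $\xi_j\eta_j$ is negative, then $F=0$ puts each $\zeta_j$ on a coordinate axis. Two of them, and hence all three, lie on the same axis. Then $\Phi=3(\xi_1\xi_2\xi_3+\eta_1\eta_2\eta_3)\ne0$, a contradiction. So $\xi_k\eta_k<0$ for some $k$. By (2.2), $p_kq_k\neq0$, and (2.3) gives $J_k\ne0$.

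If two velocities coincide, then $\xi_ip_i=\eta_iq_i=0$ for some $i$. By (2.2), $\omega(\zeta_i)=0$, so $\xi_i=-\eta_i\ne0$ and $p_i=q_i=0$. This contradicts $F=0$. ∎

## 3. The modified mass

Fix $M\ge1$. All implicit constants are independent of $M$. Put
$$m(r)=\min(1,M/|r|)^{1/4},\qquad m(\zeta)=m(|\zeta|),\qquad g(x)=\int_0^xm(y)^2\,dy.$$
The function $g$ is odd. It is increasing and concave on $[0,\infty)$, and $|g(x)-g(y)|\le2g(|x-y|)$ for all real $x,y$. For $x\ge0$ and $0<\lambda\le1$ we have $m(\lambda x)^2\le\lambda^{-1/2}m(x)^2$. Therefore
$$g(x)\sim x\,m(x)^2,\qquad g(\lambda x)\le\lambda^{1/2}g(x).\tag{3.1}$$
Let $\mathcal C$ be the cone $\{-3\le\xi/\eta\le-\frac13\}$.

**Lemma 4.** *There is an odd function $a:\mathbb R^2\to\mathbb R$, symmetric in $\xi$ and $\eta$, with the following properties.*

(i) *$a=\ell h$, where $h$ is even, positive and comparable to $m^2$. Also $a=\ell$ for $|\zeta|\le M/2$.*

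(ii) *$|a(\zeta)-a(\zeta')|\lesssim g(|\zeta-\zeta'|)$.*

(iii) *On $\mathcal C$, $|\nabla a|\lesssim m^2$ and $|(\partial_\xi-\partial_\eta)a|\lesssim m^2|\ell|/|\zeta|$.*

(iv) *The function $\mu=a(\zeta_1)+a(\zeta_2)+a(\zeta_3)$ vanishes on $\Sigma$.*

*Proof.* For $\zeta\ne0$ let $r=r(\zeta)\in[1,3]$ solve
$$|\xi|^3(r^2-1)=|\eta|^3(9r^{-2}-1).\tag{3.2}$$
The left side minus the right side has positive $r$-derivative. It is nonpositive at $r=1$ and nonnegative at $r=3$. Thus $r$ is well defined, homogeneous of degree zero, and smooth on each closed quadrant away from the origin. Exchanging $\xi$ and $\eta$ replaces $r$ by $3/r$.

Define
$$G(x,r)=g\Big(\frac{r+1}2x\Big)-g\Big(\frac{r-1}2x\Big)=x\int_{(r-1)/2}^{(r+1)/2}m(xy)^2\,dy$$
and
$$a(\xi,\eta)=\begin{cases}g(\xi)+g(\eta),&\xi\eta\ge0,\\ G(\xi,r)+G(\eta,3/r),&\xi\eta<0.\end{cases}$$
The two formulas agree on the axes. Both equal $\ell$ when $|\zeta|\le M/2$.

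(ii) On each closed quadrant, every argument of $g$ in these formulas is a Lipschitz function of $\zeta$. This gives (ii) within a quadrant. In general, divide the segment from $\zeta$ to $\zeta'$ where it crosses the axes.

(iii) On $\mathcal C$, $r$ stays in a compact subset of $(1,3)$. All four arguments of $g$ therefore have size comparable to $|\zeta|$. So $a$ is locally $C^{1,1}$ there, with $|\nabla a|\lesssim m^2$ and $|\nabla^2a|\lesssim m^2/|\zeta|$. By oddness and symmetry, $a$ vanishes on the line $\ell=0$, and so does its tangential derivative $(\partial_\xi-\partial_\eta)a$. This proves (iii).

(i) For $\xi\eta\ge0$, use (3.1). By symmetry it remains to consider $\zeta=(\xi,-y)$ with $\xi\ge y>0$. Here (3.2) gives $r\le3/r$. For $x>0$, the integral formula shows that $G(x,r)$ is nonincreasing in $r$, that $G(x,r)\sim x\,m(x)^2$, and that $G(\lambda x,r)\le\lambda^{1/2}G(x,r)$ for $0<\lambda\le1$. Hence
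$$a(\zeta)\ge G(\xi,r)-G(y,r)\ge\big(1-\sqrt{y/\xi}\,\big)G(\xi,r)\gtrsim(\xi-y)\,m(\xi)^2.$$
The matching upper bound follows from $a\le G(\xi,r)$ if $y\le\xi/2$. If $y\ge\xi/2$, it follows from (iii) and the vanishing of $a$ on $\ell=0$.

(iv) If some $\zeta_j=0$, use oddness. Otherwise, by Lemma 3(b), we may assume $\xi_1\eta_1<0$. By (2.2), after possibly exchanging $\zeta_2$ and $\zeta_3$, the equation $F=0$ says that $p_1=r\xi_1$ and $q_1=-(3/r)\eta_1$ for some $r>0$. The equation $\Phi=0$ is then exactly (3.2), so $r=r(\zeta_1)$. Consequently
$$\zeta_2=\tfrac12\big((r-1)\xi_1,\,-(3/r+1)\eta_1\big),\qquad\zeta_3=\tfrac12\big(-(r+1)\xi_1,\,(3/r-1)\eta_1\big).$$
Both points satisfy $\xi\eta\ge0$. Therefore
$$a(\zeta_2)+a(\zeta_3)=-G(\xi_1,r)-G(\eta_1,3/r)=-a(\zeta_1).\qquad∎$$

From oddness, (ii) and (iv) we obtain
$$|\mu|\lesssim g\big(\min_j|\zeta_j|\big),\qquad|\mu|\lesssim g\big(\operatorname{dist}(\boldsymbol\zeta,\Sigma)\big).\tag{3.3}$$

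Write $\|f\|_{H_M}=\|m\hat f\|_2$ and $\|u\|_{X_M}=\|m\langle\sigma\rangle^{3/5}\hat u\|_2$. The modified mass is
$$\mathcal E(f)=\int h\,|\hat f|^2\,d\zeta\sim\|f\|_{H_M}^2.$$
For a real $H^\infty$ solution of (2.1), the linear term does not contribute to the time derivative of $\mathcal E$. Symmetrizing the nonlinear term gives, with an absolute constant $c_0\in i\mathbb R$,
$$\frac d{dt}\mathcal E(u(t))=c_0\int_\Gamma\mu(\boldsymbol\zeta)\prod_{j=1}^3\hat u(t,\zeta_j)\,d\boldsymbol\zeta.\tag{3.4}$$

## 4. Convolution estimates

We use multiplier norms in the style of [T]. For a function $W$ on $\Gamma$ and functions $f_j\ge0$, put
$$\Lambda(W;f_1,f_2,f_3)=\int_\Gamma\int_{\mathbb R^2}|W|\,f_1(\zeta_1,\sigma_1)f_2(\zeta_2,\sigma_2)f_3(\zeta_3,-\Phi-\sigma_1-\sigma_2)\,d\sigma_1d\sigma_2\,d\boldsymbol\zeta.$$
Fix $L_1,L_2,L_3\ge1$ and let $L_*=\max L_j$. Let $[W]$ be the least constant such that
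$$\Lambda(W;f_1,f_2,f_3)\le[W]\prod_jL_j^{1/2}\|f_j\|_2$$
whenever each $f_j$ is supported in $|\sigma|\le L_j$. This quantity is monotone and subadditive in $|W|$. For a set $E$ we write $[E]=[1_E]$.

Only the region $|\Phi|\le3L_*$ contributes. In particular,
$$[\,|\Phi|^{1/2}1_E]\lesssim L_*^{1/2}[E].\tag{4.1}$$

We use two published inequalities.

**The $L^4$ estimate** ([CKZ]; see [MP, Proposition 3.5]). In the present coordinates it reads
$$\big\||\partial_x\partial_y|^{1/8}e^{-t(\partial_x^3+\partial_y^3)}f\big\|_{L^4(\mathbb R^3)}\lesssim\|f\|_2.\tag{4.2}$$

**The Kakeya–Brascamp–Lieb inequality for varieties** ([ZK, Theorem 1.7], extending [Zh, Theorem 8.1]). We need the following special case. Let $(e_0,e_1,e_2,e_3)=(1,\frac12,\frac12,\frac12)$. For subspaces $T_0,\dots,T_3$ of $\mathbb R^4$, let $\mathrm{BL}(T_0,\dots,T_3)$ be the best constant in
$$\int_{\mathbb R^4}\prod_jf_j(z+T_j)^{e_j}\,dz\le\mathrm{BL}\cdot\prod_j\Big(\int_{\mathbb R^4/T_j}f_j\Big)^{e_j},\qquad f_j\ge0.$$
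Let $V_0,\dots,V_3\subset\mathbb R^4$ be algebraic varieties of dimensions $3,2,2,2$. For each cube $Q$ of the unit grid, let $\beta_Q\in(0,\infty]$ be an upper bound for $\mathrm{BL}(T_{z_0}V_0,\dots,T_{z_3}V_3)$ over smooth points $z_j\in V_j\cap Q$. Then
$$\sum_Q\beta_Q^{-1}\prod_j|V_j\cap Q|^{e_j}\lesssim\prod_j(\deg V_j)^{e_j},\tag{4.3}$$
where $|\cdot|$ denotes surface measure.

The next lemma rests on an instance of Duncan's algebraic Brascamp–Lieb inequality [D]. We derive that instance from (4.3).

**Lemma 5.** $[\,|AF|^{1/2}]\lesssim1$.

*Proof.* It suffices to prove, uniformly in $\tau\ne0$ and for $\phi_j\ge0$, that
$$\int_{\{\Phi=\tau\}}|D|^{1/2}\prod_{j=1}^3\phi_j(\zeta_j)\,\frac{dS}{|\nabla\Phi|}\lesssim\prod_{j=1}^3\|\phi_j\|_2.\tag{4.4}$$
Indeed, (2.4) and the coarea formula then bound $\Lambda(|AF|^{1/2};f_1,f_2,f_3)$ by a constant times $\prod_j\int\|f_j(\cdot,\sigma)\|_2\,d\sigma$. Cauchy–Schwarz in $\sigma$ gives the lemma.

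The cubic $V_0=\{\Phi=\tau\}$ is smooth, by Euler's identity. At a point of $V_0$ where $D\ne0$, take $T_0=\ker d\Phi$ and $T_j=\{(z_1,z_2,z_3)\in\Gamma:z_j=0\}$. We claim that
$$\mathrm{BL}(T_0,\dots,T_3)\lesssim|\nabla\Phi|\,|D|^{-1/2}.\tag{4.5}$$
We have $d\Phi(z)=v_1\cdot z_1+v_2\cdot z_2$ with $\det(v_1,v_2)=D$. Use the coordinates $z\mapsto(v_1\cdot z,v_2\cdot z)$ on each copy of $\mathbb R^2$. The hyperplane $d\Phi=\lambda$ is then parametrized by
$$z_1=(y_1,\,y_1+y_2),\qquad z_2=(y_3-y_1,\,\lambda-y_1),\qquad-z_3=(y_3,\,\lambda+y_2).$$
Apply the classical Loomis–Whitney inequality in $y$, and integrate in $\lambda$. The changes of variables contribute the factor $|D|^{-2}|D|^{3/2}|\nabla\Phi|$. This proves (4.5).

To prove (4.4), we may assume that the $\phi_j$ are continuous and compactly supported. Choose finite sets $Z_j^n\subset\operatorname{supp}\phi_j$ whose counting measures, divided by $n$, converge weakly to $\phi_j^2\,d\zeta$. Let $V_j=\{\boldsymbol\zeta:\zeta_j\in Z_j^n\}$, a union of $\#Z_j^n$ parallel planes. Apply (4.3), rescaled to a grid of side $\epsilon$, and let $n\to\infty$. This gives
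$$\sum_Q\Big(\inf_{V_0\cap Q}\frac{|D|^{1/2}}{|\nabla\Phi|}\Big)\,|V_0\cap Q|\,\prod_{j=1}^3\Big(\epsilon^{-4}\int_Q\phi_j(\zeta_j)^2\,d\boldsymbol\zeta\Big)^{1/2}\lesssim\prod_{j=1}^3\|\phi_j\|_2.$$
Fatou's lemma on $V_0$, as $\epsilon\to0$, yields (4.4). ∎

**Lemma 6.** *Let $\{i,j,k\}=\{1,2,3\}$ and $E\subset\Gamma$. In each part, the hypotheses are assumed to hold on $E$.*

(a) *If $|\nabla\omega(\zeta_j)-\nabla\omega(\zeta_k)|\ge V$ and one of the three frequencies stays in a fixed square of side $r$, then $[E]\lesssim(r/V)^{1/2}L_i^{-1/2}$.*

(b) *If $|A|\ge\alpha$ and $|J_i|\ge J$, then $[E]\lesssim(\alpha JL_i)^{-1/4}$.*

(c) *If $|\xi_j\eta_j|\ge\beta$ and $|\xi_k\eta_k|\ge\beta$, then $[E]\lesssim\beta^{-1/4}L_i^{-1/2}$.*

(d) *If $\langle\zeta_j\rangle\sim\langle\zeta_k\rangle\sim N$, then $[E]\lesssim N^{-1/4}L_i^{-1/2}$.*

*Proof.* Suppose that, for all $\zeta_i$, $\tau$ and $L$,
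$$|\{\zeta_j:\boldsymbol\zeta\in E,\ |\Phi-\tau|\le L\}|\le B^2L.\tag{4.6}$$
For fixed $(\zeta_i,\sigma_i)$, the variables $(\zeta_j,\sigma_j)$ in $\Lambda$ then range over a set of measure $O(B^2L_jL_k)$. By Cauchy–Schwarz, $[E]\lesssim BL_i^{-1/2}$.

(a) A conic has length $O(r)$ in a square of side $r$. If $\zeta_j$ or $\zeta_k$ is the confined frequency, the coarea formula therefore gives (4.6) with $B^2\lesssim r/V$. If $\zeta_i$ is confined, cut the $\zeta_j$-plane into squares of side $r$. The corresponding $\zeta_k$ lie in boundedly overlapping squares, and we sum by Cauchy–Schwarz.

(b) Lemma 5 gives $[E\cap\{|F|>\delta\}]\lesssim(\alpha\delta)^{-1/2}$. For fixed $\zeta_i$, each value of the quadratic map $\zeta_j\mapsto(\Phi,F)$ has at most four regular preimages, by Bézout's theorem. So $E\cap\{|F|\le\delta\}$ satisfies (4.6) with $B^2\lesssim\delta/J$. Choose $\delta=(JL_i/\alpha)^{1/2}$.

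(c) Suppose $\hat u$ is supported in $|\sigma|\le L$ and $|\xi\eta|\ge\beta$. Integrating (4.2) in $\sigma$ gives $\|u\|_4\lesssim\beta^{-1/8}L^{1/2}\|u\|_2$. Now use Plancherel and Hölder, with the $i$th factor in $L^2$.

(d) As in (c), it suffices to show $\|u\|_4\lesssim N^{-1/8}L^{1/2}\|u\|_2$ when $\hat u$ is supported in $|\sigma|\le L$ and $\langle\zeta\rangle\sim N$, with $L\ge1$. For bounded $N$ this follows from Hausdorff–Young. For large $N$, the part where $\min(|\xi|,|\eta|)\ge1$ is covered by (c).

By symmetry, it remains to treat $|\eta|\le1$ with $\xi\sim N$ positive. For $\zeta,\zeta'$ in this region with fixed sum, the second $\xi$-derivative of $\omega(\zeta)+\omega(\zeta')$ is $6(\xi+\xi')\sim N$. The convolution integral $\hat u*\hat u$ is thus taken over a set of measure $O(L(L/N)^{1/2})$. Hence $\|u^2\|_2\lesssim L^{3/4}N^{-1/4}\|u\|_2^2$. ∎

## 5. The main estimates

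For dyadic $1\le K\le N$ let
$$\Gamma_{K,N}=\{|\zeta_1|\le|\zeta_2|\le|\zeta_3|,\ \ K\le\langle\zeta_1\rangle<2K,\ \ N\le\langle\zeta_2\rangle<2N\}.$$
Put
$$\rho(\zeta)=\min(|\xi|,|\eta|),\qquad W_i=|\ell_i|\,\langle\zeta_i\rangle^{-1/2}\prod_{j=1}^3\langle\zeta_j\rangle^{1/4}.$$
Thus $W_i$ is the weight in the $H^{-1/4}$ bilinear estimate when $\zeta_i$ is the output frequency. On $\Gamma_{K,N}$,
$$W_1\sim|\ell_1|K^{-1/4}N^{1/2},\qquad W_i\sim|\ell_i|K^{1/4}\quad(i=2,3).$$

**Proposition 7.** *The set $\Gamma_{K,N}$ is a union of pieces $E$, each with a dyadic label $R$ satisfying $K\le R\lesssim N$, with $O(1)$ pieces per label. For each piece, either $R\in\{1,N\}$, or $\rho(\zeta_2)\sim R$ on $E$, or $\rho(\zeta_3)\sim R$ on $E$. Moreover,*
$$[W_i1_E]\lesssim(K/R)^{1/4}L_i^{-1/8}\qquad(i=1,2,3),\tag{5.1}$$
$$[\mu1_E]\lesssim(K/R)^{1/4}\,\frac{g(K)}{KN}\,L_*^{1/12}.\tag{5.2}$$

The labels allow us to sum over $K$ without a logarithmic loss. The proof occupies Sections 5.1–5.3.

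### 5.1. General bounds and three criteria

Note that $\partial_\xi\omega+\partial_\eta\omega=3|\zeta|^2$. If $K\le N/4$, the velocity $\nabla\omega(\zeta_1)$ therefore differs from the other two by $\gtrsim N^2$. Lemma 6(a) gives the bilinear Strichartz estimate of [MP]:
$$[\Gamma_{K,N}]\lesssim K^{1/2}N^{-1}L_i^{-1/2}\qquad(i=2,3,\ K\le N/4).\tag{5.3}$$
Together with Lemma 6(d), this gives, for all $K\le N$,
$$[\Gamma_{K,N}]\lesssim N^{-1/4}L_1^{-1/2},\qquad[\Gamma_{K,N}]\lesssim K^{3/4}N^{-1}L_i^{-1/2}\quad(i=2,3).\tag{5.4}$$

**Criterion A.** *Estimates (5.1) and (5.2) hold if there is a function $0\le w\lesssim1$ on $E$ with*
$$|\ell_1|\lesssim Kw,\qquad|\ell_2|+|\ell_3|\lesssim Nw,\qquad|\mu|\lesssim g(K)w,\qquad[w1_E]\lesssim\frac{(K/R)^{1/2}}{KN}.$$

Estimate (5.2) is immediate. For (5.1), combine the last hypothesis, raised to the power $\frac34$, with (5.4), raised to the power $\frac14$. This gives
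$$[W_11_E]\lesssim N^{-5/16}(K/R)^{3/8}L_1^{-1/8},\qquad[W_i1_E]\lesssim K^{-5/16}(K/R)^{3/8}L_i^{-1/8}\quad(i=2,3).$$

By (3.3), the three pointwise hypotheses always hold with $w=1$. In particular, (5.4) settles the case $K=1$, with a single piece labelled $R=1$. From now on $K\ge2$, so $|\zeta_1|\sim K$.

**Criterion B.** *Estimates (5.1) and (5.2) hold with $R=N$ if $[E]\lesssim(NL_*)^{-1/2}$ and, on $E$, $|F|\gtrsim N^2$ and $|\mu|\lesssim g(K)\theta$.*

Indeed, Lemma 5 and (4.1) give $[\theta^{1/2}1_E]\lesssim(KN^3)^{-1/2}$. By Lemma 3(a), Criterion A applies with $w=\theta^{1/2}$.

**Criterion C.** *Put $d=|F|/(KN)+|\Phi|/(KN^2)$. Suppose that $[E]\lesssim(KL_*)^{-1/2}$ and that, on $E$,*
$$|A|\gtrsim KN,\qquad d\lesssim1,\qquad\operatorname{dist}(\boldsymbol\zeta,\Sigma)\lesssim Kd.$$
*Then*
$$[d^{1/2}1_E]\lesssim(KN)^{-1},\tag{5.5}$$
*and (5.2) holds with $R\sim K$.*

Again (5.5) follows from Lemma 5 and (4.1). By (3.3) and (3.1), $|\mu|\lesssim g(K)d^{1/2}$, which gives (5.2). This is where the cancellation on $\Sigma$ is used.

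### 5.2. Separated frequencies

Fix a small absolute constant $c>0$, and then $\kappa>0$ sufficiently small in terms of $c$. Assume $K\le\kappa N$, and write $(p,q)=(p_1,q_1)$. By the symmetry $\xi\leftrightarrow\eta$, we may restrict to $|p|\le|q|$. Then $|q|\sim N$. Put $z=p/q\in[-1,1]$.

**Case S1: $|\Phi|\ge cKN^2$.** We may assume $L_*\gtrsim KN^2$. By (2.2), $|\xi_1p^2+\eta_1q^2|\gtrsim KN^2$. Hence (2.3) gives $|\nabla\omega(\zeta_2)-\nabla\omega(\zeta_3)|\gtrsim KN$. Lemma 6(a) with $r\sim K$, together with (5.3), yields
$$[E]\lesssim(NL_*)^{-1/2}\lesssim(KN^3)^{-1/2}.$$
Criterion A applies with $w=1$ and $R=N$.

In the remaining cases $|\Phi|<cKN^2$. Then (2.2) gives, with constants independent of $c$,
$$\eta_1=-z^2\xi_1+O(cK),\qquad|\xi_1|\sim K,\qquad2A=q\big((1+z^3)\xi_1+O(cK)\big).\tag{5.6}$$

**Case S2: $z\le-\frac12$.** Here $|F|\sim N^2$. The segment from $\zeta_2$ to $-\zeta_3$ lies within $O(K)$ of $\frac12(p,q)$, and hence in $\mathcal C$. Lemma 6(c) and (5.3) give $[E]\lesssim(NL_*)^{-1/2}$. Next, write
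$$\mu=a(\zeta_1)-\int_0^1\zeta_1\cdot\nabla a(\zeta_2+y\zeta_1)\,dy,\qquad2\zeta_1\cdot\nabla=\ell_1(\partial_\xi+\partial_\eta)+(\xi_1-\eta_1)(\partial_\xi-\partial_\eta).$$
Lemma 4(i), (iii) and Lemma 3(a) show that
$$|\mu|\lesssim\big(m(K)^2+m(N)^2\big)K\theta\lesssim g(K)\theta.$$
Criterion B applies.

**Case S3: $z>-\frac12$ and $|p|\ge cK$.** Split this region according to $R\le\max(K,|p|)<2R$, and according to which of $|\xi_2|,|\xi_3|$ is larger. The larger one equals $\frac12(|\xi_1|+|p|)\sim R$, while $|\eta_2|\sim|\eta_3|\sim N$. So the condition on $\rho$ holds.

By (5.6) and (2.2), $|A|\sim KN$ and $|F|\sim RN$. Lemma 5 gives $[E]\lesssim N^{-1}(KR)^{-1/2}$. Criterion A applies with $w=1$.

**Case S4: $|p|<cK$.** By (5.6),
$$|A|\sim KN,\qquad\eta_1=O(cK),\qquad|\xi_1|\sim|\xi_2|\sim|\xi_3|\sim K,\qquad|\eta_2|\sim|\eta_3|\sim N.$$
We may therefore take $R=K$. Lemma 6(c) and (5.3) give
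$$[E]\lesssim(KN)^{-1/4}L_*^{-1/2}.\tag{5.7}$$

For $i=2,3$, (2.3) gives $|J_i|\sim N^3$. By Lemma 6(b),
$$[E]\lesssim K^{-1/4}N^{-1}L_i^{-1/4}.\tag{5.8}$$
This proves (5.1) for $i=2,3$.

For $i=1$, use $J_1=-3\big(2\xi_1p^2-\omega(\zeta_1)+\frac43\Phi\big)$. Where $|\Phi|\le cK^3$, we have $|J_1|\sim K^3$, and we apply Lemma 6(b). The rest of $E$ contributes only if $L_*\gtrsim K^3$, and there we apply (5.7). Both parts give
$$[E]\lesssim K^{-1}N^{-1/4}L_1^{-1/4}.$$
Taking the geometric mean with (5.8), we get $[E]\lesssim(KN)^{-5/8}L_1^{-1/8}$. Since $W_1\lesssim K^{3/4}N^{1/2}$, this proves (5.1) for $i=1$.

For (5.2) we use Criterion C. By (2.2), $d\lesssim1$. In view of (5.7), only the distance bound remains to be checked. The variables $(\xi_1,\eta_1,p,q)$ are linear coordinates on $\Gamma$. With $\xi_1$ and $q$ fixed, consider
$$\Psi(p,\eta_1)=\Big(-\frac{3\xi_1\eta_1}q,\ \frac{\xi_1^3+\eta_1^3-\xi_1p^2}{q^2}\Big).$$
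This maps $[-2K,2K]^2$ into itself with Lipschitz constant $O(\kappa)$. By (2.2),
$$(p,\eta_1)-\Psi(p,\eta_1)=\Big(\frac{2F}q,\,-\frac{4\Phi}{3q^2}\Big).$$
The fixed point of $\Psi$ therefore gives a point of $\Sigma$. Its distance from $\boldsymbol\zeta$ is $O(|F|/N+|\Phi|/N^2)=O(Kd)$, as required.

### 5.3. Comparable frequencies

Assume $K>\kappa N$. Every piece will have label $R=N\sim K$. The set $N^{-1}\Gamma_{K,N}$ lies in the fixed compact set
$$\{\boldsymbol\zeta\in\Gamma:\kappa\le|\zeta_1|\le|\zeta_2|\le|\zeta_3|\le4\}.$$
It suffices to find, for each point $\boldsymbol\zeta^0$ of this set, a neighbourhood $U$ such that (5.1) and (5.2) hold for $E=NU\cap\Gamma_{K,N}$. The neighbourhood will depend only on $\boldsymbol\zeta^0$. Note that $W_i\lesssim N^{5/4}$.

**Case C1: $\Phi\ne0$ at $\boldsymbol\zeta^0$.** We may assume $L_*\gtrsim N^3$. By (5.4), $[E]\lesssim N^{-1/4}L_*^{-1/2}$. Hence
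$$[W_i1_E]\lesssim L_*^{-1/6},\qquad[\mu1_E]\lesssim g(N)N^{-2}L_*^{1/12}.$$

**Case C2: $AF\ne0$ at $\boldsymbol\zeta^0$.** Lemma 5 gives $[E]\lesssim N^{-2}$. Criterion A applies with $w=1$.

**Case C3: $\Phi=A=0$ at $\boldsymbol\zeta^0$.** By Lemma 3(a), all $\ell_j$ vanish at $\boldsymbol\zeta^0$. For small $U$ we thus have $-\xi_j\eta_j\sim N^2$ on $E$, for every $j$. So $|F|\sim N^2$, and Lemma 6(c) gives $[E]\lesssim(NL_*)^{-1/2}$. Also
$$|\mu|\lesssim m(N)^2\sum_j|\ell_j|\lesssim g(N)\theta.$$
Criterion B applies.

**Case C4: $\Phi=F=0$ and $A\ne0$ at $\boldsymbol\zeta^0$.** Take $k$ as in Lemma 3(b). Since $J_k\ne0$, we can choose $U$ so that $(\zeta_k,\Phi,F)$ is a bi-Lipschitz map from $U$ onto a box centred at $(\zeta_k^0,0,0)$. We may also assume that $|A|$ and the three velocity differences are bounded below on $U$.

On $E$ we then have $|A|\sim N^2$ and $\operatorname{dist}(\boldsymbol\zeta,\Sigma)\lesssim Nd$. Lemma 6(a) gives $[E]\lesssim(NL_*)^{-1/2}$. Criterion C therefore gives (5.2) and (5.5).

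To prove (5.1), fix $j\ne k$ and $\delta>0$. Tile the plane by squares $Q$ of side $\delta N$, and put
$$E_Q=\{\boldsymbol\zeta\in E:d\le\delta,\ \zeta_j\in Q\}.$$
By Lemma 6(a), $[E_Q]\lesssim\delta^{1/2}(NL_*)^{-1/2}$. If $\zeta_k$ is fixed and $d\le\delta$, the bi-Lipschitz property confines $\zeta_j$ to a set of diameter $O(\delta N)$. The $\zeta_k$-projections of the $E_Q$ thus have bounded overlap, while their $\zeta_j$-projections are disjoint.

Sum over $Q$ by Cauchy–Schwarz, and use (5.5) where $d>\delta$. This gives
$$[E]\lesssim\delta^{1/2}(NL_*)^{-1/2}+\delta^{-1/2}N^{-2}.$$
With $\delta=(L_*/N^3)^{1/2}$ we obtain $[E]\lesssim N^{-5/4}L_*^{-1/4}$, which proves (5.1).

These four cases cover every $\boldsymbol\zeta^0$. Proposition 7 is proved. ∎

### 5.4. Summation

For a space-time function $v$, let $\tilde v(\zeta,\sigma)$ be the modulus of its Fourier transform at spatial frequency $\zeta$ and time frequency $\sigma+\omega(\zeta)$.

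**Proposition 8.** *For every $b'>\frac38$,*
$$\|\mathcal D(uv)\|_{X^{-1/4,-b'}}\lesssim\|u\|_{X^{-1/4,3/5}}\|v\|_{X^{-1/4,3/5}}.\tag{5.9}$$
*Moreover,*
$$\Lambda(\mu;\tilde v_1,\tilde v_2,\tilde v_3)\lesssim M^{-1}\prod_j\|v_j\|_{X_M}.\tag{5.10}$$

*Proof.* Let $\|f_j\|_E$ be the $L^2$ norm of $f_j$ restricted to the $\zeta_j$-projection of a piece $E$. We claim that
$$\sum_{K\le N}\sum_E(K/R)^{1/4}\prod_j\|f_j\|_E\lesssim\prod_j\|f_j\|_2.\tag{5.11}$$
Fix $N$, and let $f_j^N$ be the restriction of $f_j$ to $\langle\zeta\rangle\sim N$. For labels $R\in\{1,N\}$, the sum over $K$ is geometric. The pieces on which $\rho(\zeta_2)\sim R$ contribute at most a constant times
$$\sum_{K\le R}(K/R)^{1/4}\|1_{\langle\zeta\rangle\sim K}f_1\|_2\,\|1_{\rho\sim R}f_2^N\|_2\,\|f_3^N\|_2\lesssim\|f_1\|_2\|f_2^N\|_2\|f_3^N\|_2,$$
by Schur's test. The pieces on which $\rho(\zeta_3)\sim R$ are treated in the same way. Cauchy–Schwarz in $N$ gives (5.11).

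To prove (5.9), dualize, order the three frequencies, and decompose the modulations dyadically. Suppose the dual function has index $i$. By (5.1) and (5.11), the constant is bounded by
$$\sum_{L_1,L_2,L_3}L_i^{\frac12-\frac18-b'}(L_jL_k)^{\frac12-\frac35}<\infty.$$

For (5.10), Lemma 4(i) shows that $\mu=0$ on $\Gamma_{K,N}$ unless $N\gtrsim M$. In that case
$$\frac{g(K)}{KN}\cdot\frac1{m(K)m(N)^2}\lesssim\frac1{N\,m(N)^2}\lesssim\frac1M.$$
Now apply (5.2) and (5.11). The sums over modulations converge because $\frac12+\frac1{12}<\frac35$. ∎

## 6. Proof of Theorem 1

**Step 1: local theory.** Fix $b=\frac35$ and $b'\in(\frac38,\frac25)$, so that $b+b'<1$. Let $S(t)$ be the linear group and $\varphi$ a smooth time cutoff. The standard linear estimates [GTV, §2] are
$$\|\varphi(t)S(t)f\|_{X^{s,b}}\lesssim\|f\|_{H^s},\qquad\Big\|\varphi(t/\delta)\int_0^tS(t-t')f(t')\,dt'\Big\|_{X^{s,b}}\lesssim\delta^{1-b-b'}\|f\|_{X^{s,-b'}}$$
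for $0<\delta\le1$. They hold with any spatial Fourier weight. Together with (5.9), the usual contraction argument gives local existence, uniqueness and analytic dependence in $H^{-1/4}$. The lifespan is bounded below in terms of $\|u_0\|_{H^{-1/4}}$.

Now let $\nu=\langle\zeta\rangle^{s+1/4}$ with $s\ge-\frac14$, or $\nu=m\langle\zeta\rangle^{1/4}$. In both cases $\nu\ge1$ and $\nu(\zeta+\zeta')\lesssim\nu(\zeta)+\nu(\zeta')$. Denote the associated Fourier multiplier also by $\nu$. Since the norms depend only on the modulus of the Fourier transform, (5.9) gives
$$\|\nu\mathcal D(uv)\|_{X^{-1/4,-b'}}\lesssim\|\nu u\|_{X^{-1/4,b}}\|v\|_{X^{-1/4,b}}+\|u\|_{X^{-1/4,b}}\|\nu v\|_{X^{-1/4,b}}.$$
Applying this to the Picard iterates yields two facts.

* **(L1)** Equation (2.1) is locally well-posed in $H^s$ for $s\ge-\frac14$, with analytic dependence. The lifespan is bounded below in terms of $s$ and $\|u_0\|_{H^{-1/4}}$. In particular, real $H^\infty$ solutions are global, by conservation of the $L^2$ norm.
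* **(L2)** There is $\varepsilon_1>0$, independent of $M$, with the following property. If $\|u(t_0)\|_{H_M}\le\varepsilon_1$, then $u$ agrees on $[t_0-2,t_0+2]$ with a function $v$ satisfying
$$\sup_t\|v(t)\|_{H_M}\lesssim\|v\|_{X_M}\lesssim\|u(t_0)\|_{H_M}.$$

**Step 2: almost conservation.** We claim that there is an absolute $\varepsilon_2>0$ such that real $H^\infty$ solutions satisfy
$$\|u_0\|_{H_M}\le\varepsilon_2\quad\Longrightarrow\quad\sup_{|t|\le M}\|u(t)\|_{H_M}\lesssim\|u_0\|_{H_M}.\tag{6.1}$$
Sharp time cutoffs are not bounded on $X_M$, so we work with time averages. Fix $0\le\chi\in C_c^\infty(0,1)$ with integral one. Put
$$e(t)=\mathcal E(u(t)),\qquad\bar e_n=\int\chi(t-n)e(t)\,dt,\qquad\psi(t)=\int_{t-1}^t\chi.$$
Then $\psi\in C_c^\infty(0,2)$, and integration by parts gives
$$\bar e_{n+1}-\bar e_n=\int\psi(t-n)e'(t)\,dt.$$

There is $t_n\in[n,n+1]$ with $e(t_n)=\bar e_n$. If $\bar e_n$ is small, apply (L2) at $t_n$. It gives $e(t)\lesssim\bar e_n$ on $[n,n+2]$. Next use (3.4), and apply (5.10) to the three functions $\psi(\cdot-n)v$, $v$, $v$. This gives
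$$|\bar e_{n+1}-\bar e_n|\le CM^{-1}\bar e_n^{3/2}.$$
By (L2) at time zero, $\bar e_0\lesssim e(0)$. If $\varepsilon_2$ is small enough, induction gives
$$\bar e_n\le\bar e_0+CnM^{-1}(2\bar e_0)^{3/2}\le2\bar e_0\qquad(0\le n\le M).$$
This proves (6.1) for positive times. Negative times follow from the symmetry $(t,x,y)\mapsto(-t,-x,-y)$.

**Step 3: scaling.** The function $u_\lambda=\lambda^{-2}u(t/\lambda^3,x/\lambda,y/\lambda)$ also solves (2.1). Given $P,T\ge1$, choose
$$\lambda=(P/T)^{1/4},\qquad M=P/\lambda=\lambda^3T\ge1.$$
Then
$$\|u_\lambda(\lambda^3t)\|_{H_M}^2=\lambda^{-2}\|u(t)\|_{H_P}^2\sim T^{1/2}\mathcal N_P(u(t)).$$
Thus (6.1) gives (1.2) for $H^\infty$ solutions.

**Step 4: rough data.** Let $u_0\in H^{-1/4}$. Approximate it by its Fourier truncations to $|\zeta|\le n$, which do not increase $\mathcal N_P$. By continuous dependence, (1.2) holds on the part of $[-T,T]$ contained in the maximal interval of existence.

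By dominated convergence, $\mathcal N_P(u_0)\to0$ as $P\to\infty$. So for every $T\ge1$, the hypothesis of (1.2) holds for some $P$. For fixed $P$, $\mathcal N_P^{1/2}$ is equivalent to the $H^{-1/4}$ norm. Hence this norm stays bounded on bounded time intervals.

By (L1), the solution is global, and it remains in $H^s$ if $u_0\in H^s$. Uniqueness and analyticity on $[-T,T]$ follow from finitely many applications of (L1).

**Step 5: growth.** Let $-\frac14<s<0$ and $T\ge1$. We have $\mathcal N_P(u_0)\lesssim P^{-1/2-2s}\|u_0\|_{H^s}^2$. So (1.2) applies for all
$$P\ge P_0:=C(s,\|u_0\|_{H^s})\,T^{1/(1+4s)}.$$
Integrate its conclusion against $P^{2s-1/2}\,dP$, using
$$\int_{P_0}^\infty P^{2s-1/2}(P+r)^{-1/2}\,dP\sim_s(P_0+r)^{2s}.$$
This gives $\|u(t)\|_{H^s}\lesssim_sP_0^{|s|}\|u_0\|_{H^s}$ for $|t|\le T$, which is (1.3). ∎

## 7. Proof of Theorem 2

Now $\zeta=(\xi,\eta)\in\mathbb R\times\mathbb R^2$, $\omega=\xi|\zeta|^2$ and $\ell=\xi$. By [HK, Theorem 3.1], for every $\gamma<\frac12$ there are $b\in(\frac12,1)$ and $b'\in(0,1-b)$ such that
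$$\|\partial_x(uv)\|_{X^{-\gamma,-b'}}\lesssim\|u\|_{X^{-\gamma,b}}\|v\|_{X^{-\gamma,b}}.\tag{7.1}$$
Take $\gamma\in(\frac14,\frac12)$, and define $X_M$ with this $b$. Step 1 of Section 6 applies with $H^{-\gamma}$ in place of $H^{-1/4}$. By persistence of regularity, it suffices to treat $-\frac1{14}<s<0$.

Use the radial modified mass $\mathcal E(f)=\|f\|_{H_M}^2$, and write $m_j=m(\zeta_j)$. Then (3.4) holds with
$$\mu=\sum_j\xi_jm_j^2=\xi_1(m_1^2-m_3^2)+\xi_2(m_2^2-m_3^2).$$
Order the frequencies so that $|\zeta_1|\le|\zeta_2|\le|\zeta_3|$, and put $K=\langle\zeta_1\rangle$ and $N=\langle\zeta_3\rangle$. The symbol vanishes unless $N\ge M$, and $|m_2^2-m_3^2|\lesssim(K/N)m(N)^2$.

In the dual form of (7.1), the weights with output frequencies $\zeta_1$ and $\zeta_2$ are comparable to $W_1'=|\xi_1|K^{-\gamma}N^{2\gamma}$ and $W_2'=|\xi_2|K^\gamma$. The functions $r^\gamma m(r)$ and $r^{1-\gamma}/m(r)$ are nondecreasing. Hence, for $N\ge M$,
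$$\frac{|\mu|}{m_1m_2m_3}\lesssim\frac{K^\gamma m(K)}{(N^\gamma m(N))^2}\,W_1'+\frac{K^{1-\gamma}}{N\,m(K)}\,W_2'\lesssim M^{-\gamma}(W_1'+W_2').$$
Since $b'<b$, estimate (7.1) gives (5.10) with $M^{-\gamma}$ in place of $M^{-1}$. Step 2 then gives (6.1) on the interval $|t|\le M^\gamma$.

Given $T\ge1$ and $\lambda\ge1$, put $M=(\lambda^3T)^{1/\gamma}$. In three dimensions,
$$\|u_\lambda(0)\|_{H_M}=\lambda^{-1/2}\|u_0\|_{H_{\lambda M}}\lesssim\lambda^{-1/2}(\lambda M)^{|s|}\|u_0\|_{H^s}.$$
The power of $\lambda$ on the right is $-\frac12+|s|(1+3/\gamma)$. Since $|s|<\frac1{14}$, it is negative when $\gamma$ is close enough to $\frac12$. For large $\lambda$, the smallness condition in (6.1) therefore holds.

Scaling back, we bound the $H^{-1/4}$ norm of $H^\infty$ solutions on $[-T,T]$ in terms of $T$ and $\|u_0\|_{H^s}$. This also bounds their $H^{-\gamma}$ norm. Approximation and continuation, as in Step 4, complete the proof. ∎
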